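# Geodesics and bound orbits of spherical, charged and rotating black holes in conformal gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed the Mannheim–Kazanas black hole, including its linear term, in a charged rotating solution of conformal gravity on which the Hamilton–Jacobi equation separates. The motion of light and of charged massive particles is integrated in Weierstrass and Kleinian functions. For spherical black holes we determine, for all parameter values, whether bound orbits exist and how many can share one energy and angular momentum. The thresholds are explicit algebraic curves. They enclose a region, accumulating at the Schwarzschild solution, in which two bound orbits coexist. Any five radii are the turning points of a geodesic equation in exactly one positive-mass Mannheim–Kazanas spacetime. For rotating vacuum black holes, two bound orbits require $\gamma<0$ and $k<0$, and they occur arbitrarily close to every subextremal Kerr solution.

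## I. INTRODUCTION

The static spherical solutions of conformal gravity [1,2] have the metric function

$$B(r)=w-\frac{2M}{r}+\gamma r-kr^2. \tag{1}$$

In vacuum this is the Mannheim–Kazanas (MK) solution, with $w=1-3\beta\gamma$ and $2M=\beta(2-3\beta\gamma)$. Hoseini, Saffari and Soroushfar [3] solved its orbit equation by the method of Hackmann and Lämmerzahl [4]. They read off the orbit types from diagrams for a few values of $\gamma,k\ge0$ and found at most four turning points. They proposed the charged and rotating case as a further problem.

Null geodesics of the MK metric have since been classified [5]. For massive particles, the threshold for stable circular orbits is known at $\gamma=0$ [6], and marginally stable orbits were counted at $k=0$ in Ref. [7]. Rotating solutions were found in Refs. [8,9], and the Hamilton–Jacobi equation of the uncharged solution of Ref. [8] was separated in Ref. [10]. Massive particles around a charged "Weyl black hole" were studied in Ref. [11], but Ref. [12] shows that this metric does not solve the field equations. It also notes that a comprehensive study of the charged rotating case is still lacking.

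Here we integrate the equations of motion in a charged rotating spacetime that reduces to (1), using methods developed for Kerr–(anti-)de Sitter and related metrics [13–15]. Our main result replaces the sample diagrams of Ref. [3] by necessary and sufficient conditions valid for all parameters. These reveal a configuration with five turning points, which we then follow into the rotating case.

Timelike geodesics depend on the conformal frame [16]. As in Ref. [3], we take rest masses to be constant in the metric as written.

Section II gives the metric and Sec. III the equations of motion, which are solved in Sec. IV. The orbits are classified in Sec. V, and Sec. VI concludes.

## II. CHARGED ROTATING SOLUTION IN CONFORMAL WEYL GRAVITY

Consider the conformally invariant action

$$I\propto\int d^4x\sqrt{-g}\left(\tfrac12C_{\kappa\lambda\mu\nu}C^{\kappa\lambda\mu\nu}\pm\tfrac13\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\right),\qquad \mathcal F=dA. \tag{2}$$

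Liu and Lü [9] showed that its field equations are solved by

$$d\tilde s^2=\rho^2\Big(\frac{dy^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{y^2+a^2}{\Xi}d\varphi\Big)^2-\frac{\Delta}{\rho^2}\,\vartheta^2,\qquad A=\frac{qy}{\rho^2}\,\vartheta. \tag{3}$$

Here $\vartheta=dt-a\sin^2\theta\,d\varphi/\Xi$, $\rho^2=y^2+a^2\cos^2\theta$, $\Delta_\theta=1+\lambda a^2\cos^2\theta$, $\Xi=1+\lambda a^2$, and

$$\Delta=(y^2+a^2)(1-\lambda y^2)-2My+\delta y^3,\qquad \delta=\pm\frac{q^2}{6M}.$$

They treat the upper sign. The lower one follows because the Maxwell stress tensor is quadratic in $q$. We assume $\Xi>0$ and, unless stated otherwise, $M>0$.

At $a=q=0$ the metric (3) has no linear term. To restore it, introduce a constant $c$ and set

$$y=\frac rh,\qquad h=1+cr,\qquad ds^2=\frac{\Sigma}{\rho^2}\,d\tilde s^2,\qquad \Sigma=r^2+a^2\cos^2\theta. \tag{4}$$

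This extends the known conformal map between the Schwarzschild–de Sitter and MK metrics [1,2]. With $\Gamma=r^2+a^2h^2\cos^2\theta$ we obtain $A=qrh\,\vartheta/\Gamma$ and

$$ds^2=\Sigma\left[\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}+\frac{\Delta_\theta\sin^2\theta}{\Gamma^2}\Big(ah^2dt-\frac{r^2+a^2h^2}{\Xi}d\varphi\Big)^2-\frac{\Delta_r}{\Gamma^2}\,\vartheta^2\right], \tag{5}$$

$$\Delta_r=(r^2+a^2h^2)(h^2-\lambda r^2)-2Mrh^3+\delta r^3h\equiv-kr^4+\gamma r^3+\dots \tag{6}$$

By conformal invariance (5) is an exact solution, and it continues analytically through $h=0$. Equation (6) defines $\gamma$ and $k$ for every $a$.

It is convenient to use $x=1/r$ and $v=x+c$. Then

$$F(x)\equiv x^4\Delta_r=(1+a^2v^2)(v^2-\lambda)-2Mv^3+\delta v,\qquad F(0)=-k,\quad F'(0)=\gamma. \tag{7}$$

For $a=0$, Eq. (5) becomes $-B\,dt^2+dr^2/B+r^2d\Omega^2$, with $B$ as in (1) and

$$w=1-6Mc,\qquad D^2\equiv w^2+6M\gamma=1+6M\delta. \tag{8}$$

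Every triple $(w,\gamma,k)$ arises in this way. The MK metric is the case $\delta=0$, $c=\gamma/(2-3\beta\gamma)$, for which $D=1$.

## III. THE GEODESIC EQUATION

The inverse of (5) is given by

$$\Sigma g^{\mu\nu}\partial_\mu\partial_\nu=\Delta_r\partial_r^2+\Delta_\theta\partial_\theta^2-\frac{[(r^2+a^2h^2)\partial_t+a\Xi h^2\partial_\varphi]^2}{\Delta_r}+\frac{[a\sin^2\theta\,\partial_t+\Xi\partial_\varphi]^2}{\Delta_\theta\sin^2\theta}. \tag{9}$$

Let $\epsilon=1$ for a particle of specific charge $q_p$, and $\epsilon=q_p=0$ for light. Insert $\mathcal S=-Et+L\varphi+\mathcal S_r(r)+\mathcal S_\theta(\theta)$ into

$$g^{\mu\nu}(\partial_\mu\mathcal S-q_pA_\mu)(\partial_\nu\mathcal S-q_pA_\nu)=-\epsilon.$$

The two brackets in (9) become $-P$ and $-T$, where

$$P=Er^2+bh^2+q_pq\,rh,\qquad b=a(aE-\Xi L),\qquad T=aE\sin^2\theta-\Xi L. \tag{10}$$

Since $\Sigma$ is a function of $r$ plus a function of $\theta$, the equation separates with a Carter constant $K$ [17]. This is the reason for the choice (4). In Mino time $\chi$ [18], and with $\nu=\cos^2\theta$,

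$$\Big(\frac{dr}{d\chi}\Big)^2=R(r)=P^2-\Delta_r(K+\epsilon r^2), \tag{11}$$

$$\Big(\frac{d\nu}{d\chi}\Big)^2=\Theta(\nu)=4\nu\left[(1-\nu)\Delta_\theta(K-\epsilon a^2\nu)-T^2\right], \tag{12}$$

$$\frac{dt}{d\chi}=\frac{(r^2+a^2h^2)P}{\Delta_r}-\frac{aT}{\Delta_\theta},\qquad \frac{d\varphi}{d\chi}=\frac{a\Xi h^2P}{\Delta_r}-\frac{\Xi T}{\Delta_\theta(1-\nu)},\qquad \frac{d\tau}{d\chi}=r^2+a^2\nu. \tag{13}$$

The separation constant equals $\Delta_\theta\mathcal S_\theta'^2+T^2/(\Delta_\theta\sin^2\theta)+\epsilon a^2\nu$, so $K\ge0$. On an orbit that meets the equatorial plane, $K\ge(aE-\Xi L)^2$ and hence $R(0)=b^2-a^2K\le0$.

For a neutral massive particle and $a=0$ we may take $\theta=\pi/2$ and $K=L^2$. Then

$$R=r^4(E^2-V),\qquad V=F(x)\,(L^2+x^{-2}),\qquad F=-k+\gamma x+wx^2-2Mx^3. \tag{14}$$

## IV. ANALYTICAL SOLUTION OF GEODESIC EQUATIONS

We treat generic parameters: $ak\lambda\neq0$, the polynomials $R$, $\Theta$, $\Delta_r$ have simple zeros, and no pole in (13) is a zero of the corresponding $R$ or $\Theta$. The other cases are limits of these, since trajectories depend continuously on parameters and initial data.

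The right-hand sides for $t$ and $\varphi$ are sums of terms $f(\xi)$ with $\xi=r$ or $\nu$. Each $f$ is rational and finite at infinity. Its poles $d$ are simple and lie at the zeros of $\Delta_r$, or at $\nu=1$ and $\nu=-1/(\lambda a^2)$. Therefore

$$\int f\,d\chi=f(\infty)\chi+\sum_d(\operatorname{Res}_df)\,J(d),\qquad J(d)=\int\frac{d\chi}{\xi-d}. \tag{15}$$

It remains to find $\xi(\chi)$, $J(d)$ and the proper time.

### A. Null geodesics and the $\theta$-equation

Equation (12), and Eq. (11) with $\epsilon=0$, have the form $(d\xi/d\chi)^2=Q(\xi)$ with $Q$ cubic or quartic. Let $\xi_0$ be a zero of $Q$, and put $\alpha=Q'(\xi_0)/4$ and $z=\chi-\chi_0$, where $\chi_0$ is fixed by the initial data. The classical solution [19] is

$$\xi=\xi_0+\frac\alpha u,\qquad u=\wp(z)-\frac{Q''(\xi_0)}{24}, \tag{16}$$

where $\wp$ has the invariants of $Q$.

Put $u_d=\alpha/(d-\xi_0)$ and $u_\infty=0$, and choose $z_d$ with $u(z_d)=u_d$. The standard integral of the third kind is

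$$\Pi_d\equiv\int\frac{\wp'(z_d)\,dz}{u-u_d}=\ln\frac{\sigma(z-z_d)}{\sigma(z+z_d)}+2\zeta(z_d)z.$$

Since $1/(\xi-d)=-u_du/[\alpha(u-u_d)]$, we get

$$J(d)=-\frac{u_d}\alpha\Big[z+\frac{u_d\Pi_d}{\wp'(z_d)}\Big],\qquad \int\xi\,d\chi=\xi_0z+\frac{\alpha\Pi_\infty}{\wp'(z_\infty)}. \tag{17}$$

The last formula is needed only for $\xi=\nu$ and $\epsilon=1$, where $Q$ is quartic.

### B. Timelike geodesics

For $\epsilon=1$, $R=kr^6-\gamma r^5+\dots$ is a sextic. Choose a zero $r_0$, possibly complex, and put $r=r_0+\alpha/u$ with $\alpha=R'(r_0)/4$. Then $d\chi=u\,du/Y$ on the genus-two curve

$$Y^2=\alpha^{-2}u^6R(r_0+\alpha/u)=4u^5+\dots \tag{18}$$

Let $\mathbf z=(z_1,z_2)=\int_\infty^{(u,Y)}(du/Y,\;u\,du/Y)$, so that $z_2=\chi-\chi_0$. We use three standard properties of the Kleinian function $\sigma$ [4,14,20], with subscripts denoting derivatives:

- It is odd and vanishes on the image of the curve.
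- On that image, $u=-\sigma_1/\sigma_2$.
- If $\mathbf z_d$ is the image of a finite point, then $\sigma(\mathbf z-\mathbf z_d)$ has exactly two zeros on the curve, both simple, at that point and at $\infty$.

The first two give

$$r(\chi)=r_0-\alpha\,\frac{\sigma_2(\mathbf z)}{\sigma_1(\mathbf z)},\qquad \mathbf z=(z_1,\chi-\chi_0),\qquad \sigma(\mathbf z)=0, \tag{19}$$

where $z_1$ is followed continuously from its initial value.

Now let $\mathbf z_d$ be the image of a point $(u_d,Y_d)$, with $u_d=\alpha/(d-r_0)$ or $u_\infty=0$. Define $\Pi_d=\int_\infty Y_d\,du/[(u-u_d)Y]$. By the third property, $d\Pi_d$ and $d\ln[\sigma(\mathbf z-\mathbf z_d)/\sigma(\mathbf z+\mathbf z_d)]$ have the same simple poles and residues. They therefore differ by a linear combination of $dz_1$ and $dz_2$.

To fix this combination, expand at $u=\infty$. There $z_1=z_2^3/3+O(z_2^5)$ is odd in $z_2$, and $\Pi_d=O(z_2^5)$. Also $\sigma(\mathbf z_d+\mathbf z)=\sigma_2z_2(1+c_1z_2+c_2z_2^2+c_3z_2^3+\dots)$, where

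$$c_1=\frac{\sigma_{22}}{2\sigma_2},\qquad c_2=\frac{\sigma_{222}+2\sigma_1}{6\sigma_2},\qquad c_3=\frac{\sigma_{2222}+8\sigma_{12}}{24\sigma_2} \tag{20}$$

are evaluated at $\mathbf z_d$. Cancelling the terms of order $z_2$ and $z_2^3$ gives

$$\Pi_d=\ln\frac{\sigma(\mathbf z-\mathbf z_d)}{\sigma(\mathbf z+\mathbf z_d)}+2c_1z_2+(6c_3-6c_1c_2+2c_1^3)z_1. \tag{21}$$

Partial fractions in $u$ now yield

$$J(d)=-\frac{u_d}\alpha\Big[z_2+u_dz_1+\frac{u_d^2\Pi_d}{Y_d}\Big],\qquad \int r^2d\chi=r_0^2z_2+2\alpha r_0z_1+\frac{\alpha^2\Pi_\infty}{Y_\infty}. \tag{22}$$

Equations (15)–(22) give all four coordinates and the proper time.

## V. ORBITS

From now on $\epsilon=1$. The *exterior* is the innermost maximal interval $(r_H,r_C)$ with $r_H>0$ on which $\Delta_r>0$. We set $r_C=\infty$ if there is no cosmological horizon. A *bound orbit* (BO) is an interval in the exterior, bounded by two simple zeros of $R$, inside which $R>0$.

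The other types in Ref. [3] are escape (EO), terminating bound (TBO) and terminating escape orbits (TEO). For $a=0$, $M>0$ and $P(r_H)\ne0$ we have $R(r_H)>0$, so the number of simple zeros in the exterior fixes the types:

| zeros | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| orbits | TEO | TBO | TBO, EO | TBO, BO | TBO, BO, EO | TBO, BO, BO |

The last column does not appear in Ref. [3].

### A. Spherical black holes

Let $a=q_p=0$, and let $N$ be the largest number of BOs that occur for a single pair $(E,L)$. Since $x^2(E^2-V)$ has degree at most five, $N\le2$. Primes in this subsection denote $d/dx$.

**Reduction to one function.** Every BO contains a local minimum of $V$ with $F>0$. At such a point $F'(L^2+x^{-2})=2F/x^3$, so $F'>0$. The quadratic $F'=\gamma+2wx-6Mx^2$ has discriminant $4D^2$, so $N=0$ if $D^2\le0$.

Otherwise take $D>0$ and set

$$\omega=w/D.$$

The zeros of $F'$ are $x_\pm=D(\omega\pm1)/(6M)$, so $N=0$ also for $\omega\le-1$. For $\omega>-1$, put $x_0=\max(0,x_-)$. On $(x_0,x_+)$,

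$$V'=F'(L^2-\ell),\qquad \ell=\frac{2F-xF'}{x^3F'},\qquad \ell'=-\frac{2(FG-2xF'^2)}{x^4F'^2}, \tag{23}$$

where $G=3F'+xF''=4F'-(\gamma+6Mx^2)$.

The concave quadratic $G$ is positive just above $x_0$ and negative at $x_+$. Hence it is positive exactly on a subinterval $\mathcal I=(x_0,x_G)$. On $\mathcal I$ define

$$\kappa(x)=\gamma x+wx^2-2Mx^3-\frac{2xF'^2}{G}. \tag{24}$$

This function does not depend on $k$, and $FG-2xF'^2=G(\kappa-k)$. Thus $\ell'$ has the sign of $k-\kappa$ on $\mathcal I$. On the rest of $(x_0,x_+)$, $\ell'>0$ wherever $F>0$. For $\gamma=0$, solving the marginal stability condition for $k$ in this way is the method of Ref. [6].

**The shape of $\kappa$.** Write $n=\gamma+6Mx^2$. Using $xF''=F'-n$ and $xG'=4(F'-n)-12Mx^2$, we find

$$\kappa'=\frac{3F'H}{G^2},\qquad H=2(\gamma+2Mx^2)F'-(\gamma+6Mx^2)^2. \tag{25}$$

As $x\to x_G$, $\kappa\to-\infty$. As $x\to x_0$, $\kappa\to0$ if $\omega\le1$, while for $\omega>1$ it tends to

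$$k_h=F(x_-)+k=-\frac{D^3(\omega-1)^2(\omega+2)}{108M^2}. \tag{26}$$

Introduce $s=\gamma/(2Mx^2)$ and $p=w/(2Mx)$. Then

$$F'=2Mx^2(s+2p-3),\qquad G=2Mx^2(3s+8p-15),\qquad D^2=(2Mx)^2(p^2+3s).$$

By (25), $H<0$ at points of $\mathcal I$ with $s\le-1$. For $s>-1$,

$$H=16M^2x^4(1+s)\,[p-\hat p(s)],\qquad \hat p(s)=\frac{15+10s-s^2}{4(1+s)}. \tag{27}$$

Let $S=|s+3|\sqrt{s^2+22s+25}$. Substituting $p=\hat p(s)$ gives

$$F'=\frac{Mx^2(s+3)^2}{1+s},\qquad G=\frac{2Mx^2(s+3)(s+5)}{1+s},$$

$$\kappa=\frac{Mx^3(s^2+6s+1)}{2(s+5)},\qquad Mx=\frac{2D(1+s)}{S}.$$

So at a critical point of $\kappa$ we have $\omega=\hat\omega(s)$ and $\kappa=\hat k(s)$, where

$$\boxed{\;\hat\omega(s)=\frac{15+10s-s^2}{S},\qquad \hat k(s)=\frac{4D^3(1+s)^3(s^2+6s+1)}{M^2(s+5)\,S^3}.\;} \tag{28}$$

Conversely, let $s>-1$ solve $\hat\omega(s)=\omega$, and define $x$ by $Mx=2D(1+s)/S$. Then $w=2Mx\,\hat p(s)$, and (8) gives $\gamma=2Mx^2s$. Hence $H=0$ and $F',G>0$ at $x$. The critical points of $\kappa$ therefore correspond one to one to these solutions.

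For $s>-1$,

$$\frac{d\hat\omega}{ds}=-\frac{24(1+s)(s^2+10s+5)}{(s+3)^2(s^2+22s+25)^{3/2}}. \tag{29}$$

Thus $\hat\omega$ rises from $\hat\omega(-1)=1$ to its maximum

$$\omega_*=\frac5{\sqrt{10+6\sqrt5}}\approx1.0333\qquad\text{at}\qquad s_*=2\sqrt5-5.$$

It then falls through $\hat\omega(0)=1$ towards $-1$. Denote by $k_+(\omega)$ the value of $\hat k$ on the branch $s>s_*$, and by $k_-(\omega)$ its value on the branch $-1<s<s_*$. There are three cases.

(a) $-1<\omega\le1$, so $\gamma\ge0$. There is one critical point, and $H>0$ for small $x$. Hence $\kappa$ rises from $0$ to $k_+$ and then falls to $-\infty$.

(b) $1<\omega<\omega_*$, so $\gamma<0$ and $s$ increases with $x$. For $s<0$ the function $p/\sqrt{p^2+3s}$ decreases with $p>0$. So for $-1<s<0$, $H>0$ exactly when $\omega<\hat\omega(s)$. Hence $\kappa$ falls from $k_h$ to $k_-$, rises to $k_+$, and falls to $-\infty$.

(c) $\omega\ge\omega_*$. By the same sign rule, $\kappa$ falls strictly from $k_h$ to $-\infty$.

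**One bound orbit.** At a minimum of $V$, $L^2-\ell$ changes sign from negative to positive. So $\ell'<0$ at arbitrarily close points. If $F>0$, these points lie in $\mathcal I$ and have $\kappa>k$. Thus $N\ge1$ requires $k<\sup\kappa$.

Conversely, suppose $\kappa>k$ and $\ell>0$ at some point. Then $F>2xF'^2/G>0$ there. With $L^2=\ell$ the point is a nondegenerate minimum of $V$, and a slightly larger energy gives a BO. Such a point exists whenever $k<\sup\kappa$:

- If $k<k_+$, take the local maximum of $\kappa$. There $\gamma+6Mx^2>0$, so $G<4F'$, $2F>xF'$ and $\ell>0$.
- If $\omega>1$ and $k<k_h$, take $x$ just above $x_-$. Since $F(x_-)=k_h-k>0$, we have $\ell\to+\infty$ as $x\downarrow x_-$.

**Two bound orbits.** Two BOs give two minima of $V$ with a maximum between them. Then $\kappa-k$ takes the signs $+,-,+$ in this order on $\mathcal I$. This is possible only in case (b), with $k_-<k<\min(k_+,k_h)$.

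Conversely, assume these inequalities. Then $F\ge k_h-k>0$ on $(0,x_+]$, so this interval lies in the exterior. Let $\bar x$ be the point on the rising part of $\kappa$ where $\kappa=k$. It is a strict local maximum of $\ell$. Since $s>-1$ there, $G<4F'$ and $\ell(\bar x)>0$.

For $L^2=\ell(\bar x)$, $V$ is increasing near $\bar x$ and has a horizontal inflection there. Fix nearby points $x_a<\bar x<x_b$, so that $V(x_a)<V(\bar x)<V(x_b)$. Lowering $L^2$ slightly creates a maximum followed by a minimum near $\bar x$, both with values between $V(x_a)$ and $V(x_b)$. Choose $E^2$ between these two critical values.

Since $k<0$, $V\to+\infty$ as $x\to0$, and $V=0$ at the horizon. So $V-E^2$ has the signs $+,-,+,-,+,-$ near $0$, at $x_a$, at the maximum, at the minimum, at $x_b$ and at the horizon. This gives five zeros, necessarily simple, and two BOs. We have proved the following.

**Result 1.** *For the metric (1) with $M>0$, there are no bound orbits if $w^2+6M\gamma\le0$. Otherwise $N$ is given by the table below, with $k_\pm$ from (28) and $k_h$ from (26).*

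| range of $\omega$ | $N\ge1$ if and only if | $N=2$ if and only if |
|---|---|---|
| $\omega\le-1$ | never | never |
| $-1<\omega\le1$ | $k<k_+$ | never |
| $1<\omega<\omega_*$ | $k<\max(k_+,k_h)$ | $k_-<k<\min(k_+,k_h)$ |
| $\omega\ge\omega_*$ | $k<k_h$ | never |

For the MK metric, $D=1$ and $\omega=1-3\beta\gamma$. The point $s=0$ gives $M^2k_+=4/16875$, the Schwarzschild–de Sitter threshold [6]. All examples of Ref. [3] lie in the second row.

By (b), the window for $N=2$ is nonempty for every $\beta\gamma$ between $(1-\omega_*)/3\approx-0.0111$ and $0$. It shrinks to the Schwarzschild point as $\beta\gamma\to0$.

**Black holes with $M\le0$.** The same argument covers the remaining metrics (1) that have an exterior. Now $F'$ is convex, and it is negative somewhere between a minimum of $V$ and the horizon. So $N=0$ unless $\gamma>0$ and $w\le-D<0$. In that case all minima lie in $0<x<\gamma/(D-w)$, where $\gamma+6Mx^2=F'-xF''>0$.

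As in case (a), $\kappa$ starts upward from $0$ and ends at $-\infty$. It again has a single critical point:

- For $M=0$, Eq. (25) gives $x=\gamma/(4D)$ and $k_+=\gamma^2/(16D)$.
- For $M<0$, the conditions $s<-3$ and $\hat p^2+3s>0$ force $s<-11-4\sqrt6$. There $\hat\omega$ is strictly monotone, since (29) holds with the opposite sign, and (28) gives $k_+$.

Hence $N\le1$, with $N=1$ exactly when $k<k_+$.

### B. Five turning points

Prescribe radii $0<r_1<\dots<r_5$ and put $x_j=1/r_j$. They are the turning points of (14) exactly when

$$E^2x^2-(1+L^2x^2)F(x)=2ML^2\prod_{j=1}^5(x-x_j). \tag{30}$$

Take $M,L>0$. Setting $x=i/L$ gives $E^2=-(2iM/L)\prod_j(1+iLx_j)$. For $E^2>0$ the product must have argument $\pi/2$ modulo $2\pi$. The sum of the five arguments lies in $(0,5\pi/2)$, so

$$\sum_{j=1}^5\arctan\frac L{r_j}=\frac\pi2,\qquad E^2=\frac{2M}L\prod_{j=1}^5\sqrt{1+\frac{L^2}{r_j^2}}. \tag{31}$$

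The first equation has exactly one solution $L$. With (31), $E^2x^2-2ML^2\prod_j(x-x_j)$ is divisible by $1+L^2x^2$. So (30) defines a real cubic $F$, proportional to $M$.

Let $e_j$ be the elementary symmetric functions of the $x_j$. Comparing coefficients gives $w=2Me_1$ and $\gamma=2M(L^{-2}-e_2)$, whence

$$D^2=4M^2(e_1^2-3e_2+3L^{-2}).$$

The real part of $\prod_j(1+iLx_j)$ is $1-e_2L^2+e_4L^4$. It vanishes when the angle sum is $\pi/2$ or $3\pi/2$. Our $L^{-2}$ is therefore the larger root of $X^2-e_2X+e_4$, so $L^{-2}>e_2/2$. Since $e_1^2>2e_2$, we get $D^2>0$, and the vacuum condition $D=1$ fixes $M$.

**Result 2.** *Any five distinct positive radii are the turning points for exactly one MK metric with $M>0$ and one pair $E,L>0$. The constants of motion are given by (31).*

For example, the radii $1,3,5,7,8$ give $L=1$. With $\mu=2228689^{-1/2}$,

$$B=\mu\Big(1513-\frac{840}r-24r+r^2\Big),\qquad E^2=1300\mu,$$

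$$R=-\mu\,r(r-1)(r-3)(r-5)(r-7)(r-8).$$

Here $rB$ is increasing, so there is one horizon, at $r<1$. The bound orbits are $[3,5]$ and $[7,8]$.

Result 2 also shows that the Kleinian function cannot in general be removed by a reduction to an elliptic curve. Genus-two curves that map onto an elliptic curve lie on countably many surfaces in the three-dimensional moduli space [21]. The branch points $0,r_1,\dots,r_5$ can be chosen freely, so almost every choice avoids these surfaces.

### C. Rotating black holes

Let $a$, $q$ and $q_p$ be arbitrary. At a horizon $R=P^2\ge0$, while $R<0$ just outside either end of a BO. So there is a zero in the range from $r_H$ up to the first BO. If $r_C<\infty$, there is another beyond the last BO and no farther than $r_C$. Since $\deg R\le6$, there are at most two BOs. Suppose there are two, the inner one starting at $r_1$.

*Case $R(0)\le0$.* We have $R(r_H)\ge0$ and $R<0$ just below $r_1$. So $R$ has at least two zeros in $[0,r_1)$, counted with multiplicity. With the four turning points, these are all the zeros of $R=kr^6-\gamma r^5+\dots$. Hence $R<0$ beyond the outer BO, which gives $r_C=\infty$ and $k<0$. The sum of the zeros is $\gamma/k>0$, so $\gamma<0$.

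*Case $R(0)>0$ and $q=0$.* Write $F=(1+a^2v^2)\,g(v)$, where

$$g(v)=v^2-\lambda-\frac{2Mv^3}{1+a^2v^2},\qquad g'(v)<0\quad\text{for }v<0. \tag{32}$$

Suppose $r_C<\infty$. Then all six zeros $r_j$ lie in $[r_H,r_C]$. Equations (6), (10) and (11) give $R'(0)=4cR(0)+2MK$, so

$$0<\sum_j\frac1{r_j}=-\frac{R'(0)}{R(0)}\le-4c.$$

In particular $c<0$. The function $g$ vanishes at $v_C=c+1/r_C$ and is positive just above it, so $v_C\ge0$ by (32). Then $\sum_j1/r_j\ge-6c>-4c$, a contradiction. Therefore $r_C=\infty$ and $k\le0$.

If $c<0$, then $g(c)\ge0$ gives

$$\gamma=2a^2c\,g(c)+(1+a^2c^2)g'(c)<0.$$

If $c\ge0$, consider $W(x)=x^4R(1/x)=(E+bv^2)^2-F\,(K+x^{-2})$. It has at least five positive zeros, and

$$W'''=24R(0)\,v+12MK-\frac{24k}{x^5}+\frac{6\gamma}{x^4}. \tag{33}$$

For $\gamma\ge0$ this is positive on $x>0$, and Rolle's theorem allows only three zeros. So $\gamma<0$ here too. Finally $k\ne0$, since otherwise $\Delta_r$ would be negative at large $r$.

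*Existence.* Fix $0\le a<M$ and $q=0$. Given four distinct positive numbers $\varrho_j$, choose $C>0$ such that

$$-C\prod_{j=1}^4(\varrho-\varrho_j)=k_0\varrho^4-\gamma_0\varrho^3+E_0\varrho^2+2M\varrho-K_0. \tag{34}$$

Then $k_0<0$ and $K_0>0$. For small $\eta>0$ take

$$c=\tfrac12\gamma_0\eta^2,\qquad \lambda=k_0\eta^3,\qquad E^2=1+E_0\eta,\qquad K=K_0/\eta,\qquad \Xi L=aE+\sqrt K.$$

These constants describe equatorial motion, with $b=O(\eta^{-1/2})$. At $r=\varrho/\eta$,

$$\frac{\Delta_r}{r^2}=1+\eta\Big(\gamma_0\varrho-k_0\varrho^2-\frac{2M}\varrho\Big)+O(\eta^2),\qquad \frac{P^2}{r^4}=1+E_0\eta+O(\eta^{3/2}).$$

So the polynomial $\eta^3R(\varrho/\eta)$ converges to $\varrho^2$ times (34). The four simple zeros persist and bound two intervals with $R>0$.

By (7), $F=v^2(1-2Mv+a^2v^2)+|\lambda|(1+a^2v^2)$. For small $\eta$ there is thus a horizon near the Kerr event horizon and none outside it. Both intervals lie in the exterior, and we have proved the following.

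**Result 3.** *The black hole (5) has at most two bound orbits for given constants of motion. Suppose it has two, and that either $q=0$ or the orbits meet the equatorial plane. Then $\gamma<0$, $k<0$, and there is no cosmological horizon. For every $0\le a<M$, two bound orbits occur in vacuum solutions with $c$ and $\lambda$ arbitrarily small.*

## VI. CONCLUSIONS

We extended the analytic solution of Ref. [3] to charged particles around a charged rotating version of the MK black hole. For spherical black holes we found the exact number of coexisting bound geodesics for every value of the parameters. A second bound orbit appears in an explicit region with $\gamma,k<0$, where the five turning points can be placed anywhere. It survives at every subextremal spin, and in vacuum it is excluded by a positive linear term or a cosmological horizon.

For $a\neq0$ our sign conditions are necessary, but we have not found the exact boundaries that replace (28). We have also not decided whether these conditions hold for orbits of a charged black hole that avoid the equatorial plane.
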